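# Fibrations of mapping $n$-groupoids: a two-dimensional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo proved that restriction along an inclusion of presentations is a fibration of mapping 4-groupoids. We give a short proof that works in every finite dimension. The hom-categories of a comma $n$-category are again comma categories, and this reduces the theorem to elementary statements in a homotopy 2-category. No string diagrams, coherent equivalences or model structures are used.

## 1. Introduction

All higher categories and functors are strict, and $n$ is finite. An *equivalence* is a weakly invertible cell. A functor $p\colon X\to Y$ is an *equifibration* if, for every cell $x$ of $X$, every equivalence $px\to \bar y$ is the image of an equivalence $x\to y$. Between $n$-groupoids, that is, $n$-categories whose cells of positive dimension are all equivalences, this is exactly the notion of *fibration* in [Ar].

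A *presentation* $\mathcal P$ is an $(n+1)$-computad: it has generators in dimensions $0,\dots,n$ and relations in dimension $n+1$. It presents an $n$-category $F(\mathcal P)$.

As in [Ar, §4], $\mathrm{Fun}^{\rm lax}$ and $\mathrm{Fun}^{\rm oplax}$ denote the internal homs of the Gray tensor product. Their $k$-cells are called $k$-transfors. The subcategory $\mathrm{Fun}(A,C)\subseteq\mathrm{Fun}^{\rm oplax}(A,C)$ is defined by requiring the component of a $k$-transfor at an $m$-cell to be an equivalence whenever $k,m\ge1$. Finally, $\mathrm{Map}(\mathcal P,C)$ is the largest $n$-groupoid in $\mathrm{Fun}(F(\mathcal P),C)$.

**Theorem.** *Let $C$ be an $n$-category, and let the presentation $\mathcal Q$ be obtained from the presentation $\mathcal P$ by adding any set of cells.*

*(a) The restriction $\mathrm{Fun}^{\rm oplax}(F(\mathcal Q),C)\to \mathrm{Fun}^{\rm oplax}(F(\mathcal P),C)$ is an equifibration. The same holds for $\mathrm{Fun}^{\rm lax}$.*

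*(b) The restriction $\mathrm{Map}(\mathcal Q,C)\to\mathrm{Map}(\mathcal P,C)$ is a fibration of $n$-groupoids.*

The main theorem of [Ar] is (b) for $n=4$ and finitely many added cells.

### Previous proofs

Araújo first shows, by string diagram calculations up to dimension 4, that one can divide by equivalences. He then proves fifteen lifting lemmas, organised by the dimensions of the added cell and of the lifted transfor.

He also sketches a second route, conditional on a comparison of his fibrations with those of the folk model structure of Lafont, Métayer and Worytkiewicz [LMW]. Ara and Lucas [AL] proved that this model structure is monoidal for the Gray tensor product. Fujii, Hoshino and Maehara [FHM] have since proved that its fibrations are exactly the equifibrations. Together these results give the theorem for all $n$. Henry and Loubaton [HL] prove parallel results for marked $\omega$-categories.

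This second derivation is the shortest I know of, but the work lies in the quoted theorems. It needs the model structure, the pushout-product axiom for cofibrations and for trivial cofibrations, and the comparison of fibrations.

### What is new

The contribution is the proof, not the greater generality of the statement. We show directly that an equifibration $p\colon X\to Y$ induces an equifibration from the arrow category of $X$ to the comma category $p\downarrow p$ (Lemma 4). This takes one lifting argument for triangles and one equation between 2-cells. Iterating it, starting from the map from $C$ to a point, treats added cells of all dimensions at once. Division by an equivalence is needed only in an ordinary 2-category.

Beyond the elementary properties of equivalences in §2.1, we quote only the construction of the Gray tensor product and the explicit description of the arrow category (§§2.2–2.3). These facts describe the objects in the statement, and none of them involves weak invertibility or lifting.

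Some ideas are borrowed. Induction through the hom-categories of cylinders goes back to [Me, LMW]. One-sided inverses are used in a related way in [FHM]. Lemma 4 is an instance of the familiar pullback-hom property from homotopy theory.

## 2. Background

### 2.1. Equivalences

We regard an $n$-category $X$ as an $\omega$-category whose cells above dimension $n$ are identities, and we count those cells as equivalences. For $1\le k\le n$, a $k$-cell $f\colon x\to y$ is an equivalence if there are a $k$-cell $g\colon y\to x$ and equivalences $gf\to 1_x$ and $fg\to 1_y$. We write $x\simeq y$ if there is an equivalence $x\to y$.

By downward induction on dimension, functors preserve equivalences, equivalences in products are componentwise, equivalences are closed under composition, and $\simeq$ is a congruence (see also [LMW, §4]).

Taking 1-cells modulo $\simeq$ gives a category $h_1X$, and taking 2-cells modulo $\simeq$ gives a 2-category $h_2X$. For $k=1,2$, a $k$-cell is an equivalence exactly when it is invertible in $h_kX$. A cell of dimension at least 2 is an equivalence exactly when it is one in the hom $(n-1)$-category $X(a,b)$ containing it.

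Thus $p$ is an equifibration if and only if it has the lifting property for 1-dimensional equivalences and all its hom-functors are equifibrations. Composites and products of equifibrations are equifibrations. So is every functor to the terminal category.

We use three elementary facts.

**(E1)** *In a 2-category, composition on either side with an equivalence 1-cell is an equivalence of hom-categories.* Composition with a weak inverse is a quasi-inverse.

**(E2)** *If every member of a set $S$ of arrows in a category has a left inverse in $S$, then every member is invertible.* Indeed, $gf=1$ and $hg=1$ give $h=hgf=f$.

**(E3)** *An equifibration $p$ also lifts equivalences with prescribed target.* Given an equivalence $\bar f\colon\bar y\to px$, lift a weak inverse of it to an equivalence $g\colon x\to y$. Let $f_0$ be a weak inverse of $g$. Then $pf_0\simeq\bar f$, and lifting this equivalence replaces $f_0$ by an equivalence $y\to x$ lying over $\bar f$.

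The *core* $X^{\simeq}$ consists of the objects of $X$ and, inductively, the equivalences whose source and target lie in $X^\simeq$. It is closed under composition. It contains the weak inverses of its cells, together with the equivalences witnessing them. Hence it is the largest $n$-groupoid in $X$.

An equivalence whose source lies in $X^\simeq$ itself lies in $X^\simeq$. This is because its target is either an object, or is parallel and equivalent to an equivalence in the core.

### 2.2. The Gray tensor product

Let $D_m$ be the free $\omega$-category on an $m$-cell $d_m$, and let $\partial D_m$ be its boundary. Thus $\partial D_0=\emptyset$ and $\partial D_{m+1}=D_m\sqcup_{\partial D_m}D_m$.

We recall the following from [St] and [AM, Appendix A]; see also [AL, §§1, 2, 6]. The Gray tensor product is a biclosed monoidal structure on $\omega$-categories, with unit $D_0$. Writing $[A,C]=\mathrm{Fun}^{\rm lax}(A,C)$, we have
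$$\mathrm{Hom}(T,[A,C])\cong\mathrm{Hom}(A\otimes T,C)\cong \mathrm{Hom}(A,\mathrm{Fun}^{\rm oplax}(T,C)).$$
If $C$ is an $n$-category, so are both internal homs. The duality $\mathrm{op}$, which reverses odd-dimensional cells, satisfies $(A\otimes B)^{\rm op}\cong B^{\rm op}\otimes A^{\rm op}$.

It follows formally that
$$[A\otimes B,C]\cong[B,[A,C]],\qquad \mathrm{Fun}^{\rm oplax}(A,C)\cong[A^{\rm op},C^{\rm op}]^{\rm op},$$
and that $[-,C]$ turns colimits into limits. Moreover, if $C$ is an $n$-category, then $[A,C]$ is unchanged when $A$ is replaced by its reflection into $n$-categories.

The $\omega$-category $D_i\otimes D_j$ has a unique non-identity $(i+j)$-cell. Its image defines a cell $x\otimes y$ of $A\otimes B$ for any $i$-cell $x$ of $A$ and $j$-cell $y$ of $B$. This product of cells is natural and associative. (It suffices to check associativity on three discs. There it is immediate from the chain-level formula $(x\otimes y)^\epsilon_r=\sum_{s+t=r}x_s^\epsilon\otimes y_t^{(-1)^s\epsilon}$ of [St, §3].)

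A $k$-cell of $[A,C]$ is a functor $\sigma\colon A\otimes D_k\to C$. Its *component* at a cell $x$ of $A$ is $\sigma(x\otimes d_k)$.

### 2.3. Cylinders and commas

The *arrow category* of $X$ is $\Gamma X=[D_1,X]$. Its $k$-cells are called *$k$-cylinders*.

By [AM, Proposition B.1.6], a $k$-cylinder consists of two $k$-cells $x,y$ of $X$, its *ends*, together with $(j+1)$-cells
$$\alpha_j^\pm\colon\ \alpha^+_{j-1}*_{j-1}\cdots *_1\alpha_0^+*_0x_j^\pm\ \longrightarrow\ y_j^\pm*_0\alpha_0^-*_1\cdots*_{j-1}\alpha^-_{j-1}\qquad(0\le j\le k) \tag{1}$$
such that $\alpha_k^-=\alpha_k^+$. Here $x_j^-$ and $x_j^+$ are the $j$-dimensional source and target of $x$, and compositions of lower index are performed first. The cell $\alpha_k=\alpha_k^\pm$ is the component at $d_1$ and is called the *principal cell*. The functor $X\to\Gamma X$ induced by $D_1\to D_0$ picks out the *constant* cylinders, those in which every $\alpha_j^\pm$ is an identity.

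For functors $L\colon A\to X$ and $R\colon B\to X$ between $n$-categories, the *comma $n$-category* is
$$L\downarrow R=A\times_X\Gamma X\times_XB.$$
In particular $\Gamma X=\mathrm{id}_X\downarrow\mathrm{id}_X$. A cell of $L\downarrow R$ has one end in $A$, one end in $B$, and a principal cell in $X$. An object is a triple $(a,b,u\colon La\to Rb)$, which we abbreviate to $u$.

Deleting $\alpha_0^\pm$ from a $k$-cylinder (1) leaves a $(k-1)$-cylinder in a hom-category of $X$. This gives the standard recursive description of $\Gamma X$, and hence of commas ([AG, 2.12 and §3]; see also [LMW, Appendix A] and [AM, §B.1]):

**(H)** *For objects $u\colon La\to Rb$ and $v\colon La'\to Rb'$, the hom-category $(L\downarrow R)(u,v)$ is the comma category of*
$$A(a,a')\xrightarrow{\ f\,\mapsto\, v\,Lf\ }X(La,Rb')\xleftarrow{\ g\,\mapsto\, Rg\,u\ }B(b,b').$$
*This identification preserves ends and principal cells.*

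From now on, juxtaposition denotes $*_0$ and a dot denotes $*_1$. A 1-cell $u\to v$ of $L\downarrow R$ is a square $(f,g,\varphi)$ with $\varphi\colon v\,Lf\Rightarrow Rg\,u$. Squares compose by pasting:
$$(f',g',\varphi')(f,g,\varphi)=\bigl(f'f,\ g'g,\ (Rg'\,\varphi)\cdot(\varphi'\,Lf)\bigr).$$

## 3. Equifibrations and arrow categories

Lemmas 2, 3 and 4 are each proved by induction on $n$. The case $n=0$ is trivial, since all cells of positive dimension are then identities.

**Lemma 1 (lifting triangles).** *Let $p\colon X\to Y$ be an equifibration. Let $f\colon a\to a'$ and $w\colon a\to b$ be 1-cells of $X$, with $f$ an equivalence. Suppose given a 1-cell $\bar v\colon pa'\to pb$ and an equivalence $\bar\varphi\colon\bar v\,pf\Rightarrow pw$. Then there are a 1-cell $v\colon a'\to b$ over $\bar v$ and an equivalence $\varphi\colon vf\Rightarrow w$ over $\bar\varphi$.*

*Proof.* By (E1) in $h_2X$, choose a 1-cell $v_0$ and an equivalence $\varphi_0\colon v_0f\Rightarrow w$. By (E1) in $h_2Y$, there is an equivalence $\bar\chi\colon\bar v\Rightarrow pv_0$ with $p\varphi_0\cdot(\bar\chi\,pf)\simeq\bar\varphi$. Using (E3), lift $\bar\chi$ to an equivalence $\chi\colon v\Rightarrow v_0$.

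Then $\varphi_1=\varphi_0\cdot(\chi f)$ is an equivalence $vf\Rightarrow w$, and there is a 3-dimensional equivalence $p\varphi_1\to\bar\varphi$. Lift it to an equivalence $\varphi_1\to\varphi$. Its target $\varphi$ is the required 2-cell. ∎

**Lemma 2.** *Any pullback of an equifibration is an equifibration.*

*Proof.* Let $p\colon X\to Y$ be an equifibration, let $q\colon Z\to Y$ be a functor, and put $W=Z\times_YX$. It suffices to show that a cell $(z,f)$ of $W$ is an equivalence whenever $z$ and $f$ are. Indeed, we can then lift an equivalence $z$ along $W\to Z$ by lifting $qz$ along $p$.

For cells of dimension at least 2, this claim follows by induction, because the hom-categories of $W$ are pullbacks of the same kind.

Let $(z,f)$ be a 1-cell with $z$ and $f$ equivalences. Choose a weak inverse $z'$ of $z$ and an equivalence $\varepsilon\colon z'z\Rightarrow1$. Lemma 1, with $w=1$, gives a 1-cell $f'$ over $qz'$ and an equivalence $\varphi\colon f'f\Rightarrow 1$ over $q\varepsilon$. The 2-cell $(\varepsilon,\varphi)$ is an equivalence by the case already treated. So $(z',f')$ is a left inverse of $(z,f)$ in $h_1W$. Since $z'$ and $f'$ are again equivalences, (E2) applies. ∎

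**Lemma 3.** *A cell of positive dimension in $L\downarrow R$ is an equivalence if and only if its two ends and its principal cell are equivalences.*

*Proof.* Call a cell *good* if its ends and its principal cell are equivalences. For cells of dimension at least 2, the lemma follows from (H) and induction.

Consider 1-cells $s=(f,g,\varphi)\colon u\to v$ and $s'=(f',g',\varphi')\colon v\to u$. We omit $L$ and $R$ from formulas. We know that $1_u\simeq s's$ if and only if there is a good 2-cell $1_u\Rightarrow s's$. By (H), this holds if and only if there are equivalences $\eta\colon1\Rightarrow f'f$ in $A$ and $\theta\colon 1\Rightarrow g'g$ in $B$ such that
$$(g'\varphi)\cdot(\varphi'f)\cdot(u\eta)=\theta u\qquad\text{in }h_2X. \tag{2}$$
The principal cell of the good 2-cell is the 3-dimensional equivalence witnessing (2).

Suppose that $s$ is good. Choose weak inverses $f',g'$ of $f,g$, and equivalences $\eta,\theta$ as above. The 2-cells $g'\varphi$, $u\eta$ and $\theta u$ are invertible in $h_2X$. So by (E1), equation (2) has an invertible solution $\varphi'\colon uf'\Rightarrow g'v$. Thus every good 1-cell has a good left inverse in $h_1(L\downarrow R)$. By (E2), good 1-cells are equivalences.

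Conversely, suppose that $s$ is an equivalence, with weak inverse $s'$. Then $f,g,f',g'$ are equivalences, and (2) shows that $(g'\varphi)\cdot(\varphi'f)$ is invertible in $h_2X$. Hence $g'\varphi$ has a right inverse and $\varphi'f$ has a left inverse. By (E1), $\varphi$ has a right inverse and $\varphi'$ has a left inverse. Exchanging $s$ and $s'$ shows that $\varphi$ also has a left inverse. So $s$ is good. ∎

**Lemma 4.** *If $p\colon X\to Y$ is an equifibration, then so is*
$$\widehat p\colon\Gamma X\to p\downarrow p,\qquad (x,y,\alpha)\mapsto(x,y,p\alpha).$$

*Proof.* We first lift 1-cells. Let $u\colon a\to b$ be an object of $\Gamma X$. By Lemma 3, an equivalence out of $\widehat p\,u$ consists of equivalences $f\colon a\to a'$ and $g\colon b\to b'$ in $X$, a 1-cell $\bar v\colon pa'\to pb'$, and an equivalence $\bar\varphi\colon\bar v\,pf\Rightarrow p(gu)$. Lemma 1, with $w=gu$, lifts it to a square $(f,g,\varphi)\colon u\to v$ with $\varphi$ an equivalence. This square is an equivalence by Lemma 3.

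It remains to treat the hom-functors. Fix objects $u\colon a\to b$ and $v\colon a'\to b'$ of $\Gamma X$. Put $H=X(a,b')$, and let $q\colon H\to Y(pa,pb')$ be the hom-functor of $p$. Write $v_*\colon X(a,a')\to H$ and $u^*\colon X(b,b')\to H$ for composition with $v$ and $u$. By (H), the hom-functor of $\widehat p$ at $(u,v)$ is the left side of the square
$$\begin{array}{ccc}
v_*\downarrow u^*&\longrightarrow&\Gamma H\\
\big\downarrow&&\big\downarrow{\scriptstyle\,\widehat q}\\
qv_*\downarrow qu^*&\longrightarrow&q\downarrow q.
\end{array}$$
The right column lies over $H\times H$, and the left column is its base change along $v_*\times u^*$. So the square is a pullback. By induction $\widehat q$ is an equifibration, and by Lemma 2 so is the left side. ∎

## 4. Proof of the theorem

The duality $\mathrm{op}$ exchanges lax and oplax transfors. It preserves components, equivalences and inclusions of presentations, and by (E3) it preserves equifibrations. We may therefore use $[A,C]$ in place of $\mathrm{Fun}^{\rm oplax}(A,C)$ throughout, including in the definitions of $\mathrm{Fun}$ and $\mathrm{Map}$.

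### Step 1. A disc is a collapsed cylinder

There is a pushout square
$$\begin{array}{ccc}
\partial D_m\otimes D_1&\longrightarrow&D_m\otimes D_1\\
\big\downarrow&&\big\downarrow{\scriptstyle\, c}\\
\partial D_m&\longrightarrow&D_{m+1}
\end{array}\tag{3}$$
whose left side is induced by $D_1\to D_0$. The map $c$ sends the two ends of $D_m\otimes D_1$ to the two halves of $\partial D_{m+1}$, and $c(d_m\otimes d_1)=d_{m+1}$.

To see this, first put the tensor factors in the other order. A functor from the pushout to an $\omega$-category $X$ is then an $m$-cylinder with constant boundary. This means that $\alpha_j^\pm$ is an identity for all $j<m$. By (1), such a cylinder is just an arbitrary $(m+1)$-cell $\alpha_m\colon x\to y$. So that pushout is $D_{m+1}$. Now apply $\mathrm{op}$, using $D_j^{\rm op}\cong D_j$.

### Step 2. Boundary inclusions

Put $E_m=[D_m,C]$ and $B_m=[\partial D_m,C]$. We claim that the restriction $p_m\colon E_m\to B_m$ is an equifibration for every $m$.

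For $m=0$ it is the map from $C$ to the terminal category. For the inductive step, apply $[-,C]$ to (3) and to $\partial D_{m+1}=D_m\sqcup_{\partial D_m}D_m$. This gives
$$E_{m+1}\cong\Gamma E_m\times_{\Gamma B_m}B_m,\qquad
B_{m+1}\cong E_m\times_{B_m}E_m\cong(p_m\downarrow p_m)\times_{\Gamma B_m}B_m .$$
Under these identifications, $p_{m+1}$ sends a cylinder to its two ends. It is therefore a pullback of $\widehat{p_m}\colon \Gamma E_m\to p_m\downarrow p_m$. The claim follows from Lemmas 4 and 2.

### Step 3. Proof of (a)

Add the new cells of $\mathcal Q$ in order of dimension, $m=0,\dots,n+1$. On presented $n$-categories, stage $m$ is a pushout of a coproduct of copies of $\partial D_m\to D_m$, followed by reflection into $n$-categories. For $m=n+1$, this imposes the new relations.

Hence $[F(\mathcal Q),C]\to[F(\mathcal P),C]$ is a composite of $n+2$ functors, each a pullback of a product of copies of some $p_m$. By Step 2 and Lemma 2, it is an equifibration.

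### Step 4. Components of equivalences

We show that every component of an equivalence in $[A,C]$ is an equivalence in $C$. By restricting along a cell $D_m\to A$, it suffices to prove the following: for every $k\geq1$ and every $k$-dimensional equivalence $\sigma$ in $E_m$, the cell $\sigma(d_m\otimes d_k)$ is an equivalence.

We use induction on $m$. The case $m=0$ holds because $E_0=C$.

Let $\sigma$ be a $k$-dimensional equivalence in $E_{m+1}$. Its image under $[c,C]\colon E_{m+1}\to\Gamma E_m$ is an equivalence. By Lemma 3, the principal cell $\tau$ of this image is a $(k+1)$-dimensional equivalence in $E_m$. Explicitly, $\tau$ is the composite
$$D_m\otimes D_{k+1}\longrightarrow D_m\otimes D_1\otimes D_k\xrightarrow{\ c\otimes 1\ }D_{m+1}\otimes D_k\xrightarrow{\ \sigma\ }C,$$
where the first map is induced by the cell $d_1\otimes d_k$. Therefore
$$\tau(d_m\otimes d_{k+1})=\sigma\bigl(c(d_m\otimes d_1)\otimes d_k\bigr)=\sigma(d_{m+1}\otimes d_k).$$
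The left side is an equivalence by induction.

### Step 5. Proof of (b)

By Step 4,
$$[A,C]^\simeq\subseteq\mathrm{Fun}(A,C)\subseteq[A,C].$$
Since the core is the largest sub-$n$-groupoid, it follows that $\mathrm{Map}(\mathcal P,C)=[F(\mathcal P),C]^\simeq$, and likewise for $\mathcal Q$.

Take a cell of positive dimension in $\mathrm{Map}(\mathcal P,C)$, together with a lift of its source to $\mathrm{Map}(\mathcal Q,C)$. By (a), the cell lifts to an equivalence in $[F(\mathcal Q),C]$ with that source. An equivalence whose source lies in the core lies in the core (§2.1). So the lift belongs to $\mathrm{Map}(\mathcal Q,C)$. ∎
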